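\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\spn}{sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Transience Bounds for Min-Max Systems]{Transience Bounds for Min-Max Systems and Nonexpansive Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Transience bounds for max-plus linear systems rely on optimal walks, which are no longer available when minima are allowed along with maxima. We prove transience bounds for all monotone and additively homogeneous maps of $\R^n$. With $\sigma_n=\binom{n}{\lfloor n/2\rfloor}$, the longest transient of an integer orbit of diameter $D$ is at least $\sigma_nD$ and at most $\min\big(3n^34^nD,\ (n\sigma_n+1)D+c_n\big)$. In particular, every min-max system with integer data becomes periodic after a number of steps that is linear in the weights, whereas counting states gives a polynomial of degree~$n$.

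Over the reals, we show that bounded orbits of sup-norm nonexpansive maps have finite length up to periodicity: $\sum_t\min_{1\le p\le 3^n}\|x(t+p)-x(t)\|\le C_nD$, where $C_n$ depends only on the dimension. This is a quantitative form, uniform over all maps, of the theorem that such orbits converge to periodic orbits.
\end{abstract}

\maketitle

\section{Introduction}

A max-plus linear system is a recursion
\begin{equation}\label{e:linear}
x_i(t+1)=\max_j\big(a_{ij}+x_j(t)\big),\qquad i=1,\dots,n.
\end{equation}
It describes repeated events, each of which waits for all of its predecessors. If some events may instead be triggered by the first of several predecessors, we obtain a \emph{min-max system}
\begin{equation}\label{e:system}
x(t+1)=f\big(x(t)\big),
\end{equation}
in which every $f_i$ is built from terms $x_j+c$ by finitely many minima and maxima. Such systems model the timing of digital circuits~\cite{Gun94}. They are also the value iterations of deterministic mean-payoff games~\cite{ZP}.

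Cohen et al.~\cite{CDQV} showed that \eqref{e:linear} enters a periodic regime if its matrix is irreducible. In general, we call the \emph{transient} of a trajectory the least $T$ for which there are $p\ge1$ and $\chi\in\R^n$ with
\begin{equation}\label{e:period}
\forall t\ge T:\quad x(t+p)=x(t)+p\chi .
\end{equation}
For linear systems, $T$ was bounded by Hartmann and Arguelles~\cite{HA} and by Charron-Bost et al.~\cite{CBFN}, among others. Merlet, Nowak and Sergeev~\cite{MNS} unified these bounds by means of weak CSR expansions. Each bound has one part that is independent of the weights and one that, for integer data, is linear in them. The proofs remove cycles from optimal walks and insert critical ones.

This method does not apply to~\eqref{e:system}. What the two kinds of systems share is that $f$ is \emph{topical}: it is monotone and commutes with the addition of constants. It is therefore nonexpansive in the sup-norm. The theory of discrete event systems has been developed in this generality~\cite{Gun03}, and it has a counterpart of the Cyclicity Theorem. By results of Weller~\cite{Wel}, Nussbaum~\cite{Nus} and Sine~\cite{Sin}, every bounded orbit of a sup-norm nonexpansive map converges to a periodic orbit. Lemmens and Scheutzow~\cite{LS} proved that the largest period of a topical map is
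\[
\sigma_n=\binom{n}{\lfloor n/2\rfloor}.
\]
These results come from studying the limit set of the orbit, and they do not say how long the approach to it takes. For an integer orbit of diameter $D$, the only general bound on the transient that we are aware of is the number $(D+1)^n$ of available states.

We prove that the true worst case is $2^{\Theta(n)}D$, and that for large $D$ it is $\sigma_nD$ up to a factor of order $n$. Thus the linear dependence on the weights is a consequence of nonexpansiveness alone. For real orbits, which need not become exactly periodic, we prove that the total deviation from periodicity, summed over all times, is at most $C_nD$. Both results come from one mechanism. As long as an orbit is not nearly periodic, one of a bounded number of monotone potentials decreases at a definite rate. These potentials are nonlinear substitutes for Kleene stars.

The paper is organized as follows. Section~\ref{s:prel} fixes notation and lists the known results that we use. Section~\ref{s:main} states the bounds, and Section~\ref{s:comp} compares them with earlier work. Section~\ref{s:strategy} introduces the potentials and reduces the argument to four propositions, which are proved in Sections~\ref{s:chain}--\ref{s:red}. The main results are deduced in Sections~\ref{s:rate}--\ref{s:length}.

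\section{Preliminaries}\label{s:prel}

\subsection{Topical and nonexpansive maps}

For $x\in\R^n$ we write
\[
\tp(x)=\max_ix_i,\qquad \|x\|=\max_i|x_i|,\qquad \spn(x)=\max_ix_i-\min_ix_i .
\]
A scalar added to a vector is added to each of its coordinates.

A map $f\colon X\to X$ with $X\subseteq\R^n$ is \emph{nonexpansive} if $\|f(x)-f(y)\|\le\|x-y\|$ for all $x,y\in X$. A map $f\colon\R^n\to\R^n$ is \emph{topical} if $x\le y$ implies $f(x)\le f(y)$, and $f(x+c)=f(x)+c$ for all $c\in\R$. Since $x\le y+\tp(x-y)$, a topical map satisfies
\begin{equation}\label{e:top}
\tp\big(f(x)-f(y)\big)\le\tp(x-y),
\end{equation}
so it is nonexpansive. If $f$ is topical, then so is $x\mapsto-f(-x)$.

An \emph{orbit} is a sequence $(x(t))_{t\ge0}$ satisfying~\eqref{e:system}. Its \emph{diameter} is $\sup_{s,t}\|x(s)-x(t)\|$. For a bounded orbit, \eqref{e:period} forces $\chi=0$, and the transient is the least $T$ such that $x(T+p)=x(T)$ for some $p\ge1$.

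Finite pieces of orbits can be extended by McShane's formula.

\begin{lemma}\label{l:ext}
Let $\delta$ be either $\|\cdot\|$ or $\tp$. Let $z(0),\dots,z(k)\in\R^n$ satisfy
\begin{equation}\label{e:piece}
\delta\big(z(b+1)-z(a+1)\big)\le\delta\big(z(b)-z(a)\big)\qquad(0\le a,b<k).
\end{equation}
Then there is a map $g\colon\R^n\to\R^n$ with $g(z(a))=z(a+1)$ for $0\le a<k$, which is nonexpansive in the first case and topical in the second.
\end{lemma}

\begin{proof}
Take $g_i(y)=\min_{0\le a<k}\big(z_i(a+1)+\delta(y-z(a))\big)$. By~\eqref{e:piece}, the minimum at $y=z(b)$ is attained for $a=b$.
\end{proof}

Let $\pi_n$ be the largest minimal period of a periodic point of a nonexpansive map of $\R^n$.

\begin{theorem}[Lemmens and Scheutzow~\cite{LS}]\label{t:LS}
We have $\pi_n\le\max_j2^j\binom nj\le3^n$. The minimal period of a periodic point of a topical map of $\R^n$ is at most $\sigma_n$.
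\end{theorem}

\subsection{Min-max functions}

A \emph{min-max function} is a map $f$ as described after~\eqref{e:system}. It is topical. By distributivity, each $f_i$ is a minimum of \emph{clauses}, a clause being the maximum of some of the terms $x_j+c$ of $f_i$. The next lemma is well known, see~\cite{GG,ZP}. We include a proof of the form that we need.

\begin{lemma}\label{l:chi}
Let $f$ be a min-max function whose constants are integers in $[-W,W]$. There is $\chi\in[-W,W]^n$, each of whose entries is a fraction with denominator at most $n$, such that every orbit satisfies
\[
\|x(t)-t\chi\|\le2nW+\|x(0)\|\qquad(t\ge0).
\]
\end{lemma}

\begin{proof}
By Kohlberg's theorem~\cite{Koh}, a piecewise affine nonexpansive map has an invariant half-line: $f(u+t\chi)=u+(t+1)\chi$ for some $u,\chi$ and all $t\ge0$. Along this half-line, one clause of each $f_i$ attains the minimum for all large $t$. These clauses define a max-plus linear map $A\ge f$ with $A^t(0)/t\to\chi$.

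The $i$th entry of $A^t(0)$ is the greatest weight of a walk of length $t$ from $i$ in the digraph of $A$. Hence $\chi_i$ is the greatest mean weight of a cycle reachable from $i$. Splitting a walk into a path and cycles gives $A^t(0)\le t\chi+2nW$, so $x(t)\le t\chi+2nW+\|x(0)\|$. The same argument for $x\mapsto-f(-x)$ gives the lower bound.
\end{proof}

\subsection{Error bounds and self-contracted sequences}

We use two more results from the literature.

\begin{theorem}[Hoffman~\cite{Hof}]\label{t:hoffman}
Let $\Gamma\subseteq\R^d$ be a polyhedral cone and $H\colon\R^d\to\R^n$ a linear map. There is a constant $h$ such that for every $y\in\Gamma$ there is $z\in\Gamma$ with $Hz=0$ and $\|y-z\|\le h\|Hy\|$.
\end{theorem}

Points $y_1,\dots,y_m$ of a normed space $(E,\|\cdot\|_E)$ are \emph{self-contracted} if $\|y_w-y_v\|_E\le\|y_w-y_u\|_E$ whenever $u\le v\le w$.

\begin{theorem}[Stepanov and Teplitskaya {\cite[Theorem 3.1]{ST}}]\label{t:ST}
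For every finite-dimensional normed space $E$ there is a constant $S$ such that all self-contracted $y_1,\dots,y_m\in E$ satisfy $\sum_{u=2}^m\|y_u-y_{u-1}\|_E\le S\|y_m-y_1\|_E$.
\end{theorem}

Theorem~\ref{t:ST} is needed only in Section~\ref{s:length}.

\section{Main Results}\label{s:main}

Let $\tau(n,D)$ be the largest transient of an orbit of a topical map of $\R^n$ that lies in $\Z^n$ and has diameter at most $D$. Topical maps of $\R$ are translations, so $\tau(1,D)=0$.

\begin{theorem}[Transience bounds]\label{t:int}
For all integers $n\ge2$ and $D\ge1$,
\begin{align}
\tau(n,D)&\ge\sigma_nD,\label{e:lower}\\
\tau(n,D)&\le3n^34^nD,\label{e:explicit}\\
\tau(n,D)&\le(n\sigma_n+1)D+c_n,\label{e:slope}
\end{align}
where $c_n$ depends only on $n$. Bound~\eqref{e:lower} is witnessed by a min-max function whose constants are $0$ and $-1$.

For an arbitrary nonexpansive map, an orbit in $\Z^n$ of diameter at most $D$ has transient at most $\min\big(24n^316^nD,\ (2n\pi_n+1)D+c_n\big)$.
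\end{theorem}

For min-max systems we need neither boundedness nor any form of irreducibility.

\begin{corollary}\label{c:minmax}
Let $f$ be a min-max function of $n$ variables whose constants are integers in $[-W,W]$, where $W\ge1$ is an integer, and let $x(0)\in\Z^n$. Then \eqref{e:period} holds with
\[
T\le7n^44^n\big(2nW+\|x(0)\|\big).
\]
\end{corollary}

We now turn to real orbits. The first bound is explicit.

\begin{theorem}[Uniform rate]\label{t:rate}
Consider an orbit of diameter $D<\infty$ of a nonexpansive map in $\R^n$. For every $t\ge1$ there is $k$ with $1\le k\le(2n)^{2n}$ and
\[
\|x(t+k)-x(t)\|\le6(2n)^{4n+7}\,\frac Dt .
\]
\end{theorem}

The second bound is stronger in its dependence on $t$, and it uses the smallest possible range of periods.

\begin{theorem}[Finite length]\label{t:length}
For every $n$ there is a constant $C_n$ such that every orbit of diameter $D<\infty$ of a nonexpansive map in $\R^n$ satisfies
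\begin{equation}\label{e:length}
\sum_{t=0}^\infty\ \min_{1\le p\le\pi_n}\|x(t+p)-x(t)\|\le C_nD .
\end{equation}
If the map is topical, then $\pi_n$ can be replaced by $\sigma_n$.
\end{theorem}

\begin{corollary}\label{c:games}
Let $f$ be topical and let $f(u)=u+\lambda$ with $u\in\R^n$ and $\lambda\in\R$. Then every orbit satisfies
\[
\sum_{t=0}^\infty\ \min_{1\le p\le\sigma_n}\|x(t+p)-x(t)-p\lambda\|\le C_n\spn\big(x(0)-u\big).
\]
\end{corollary}

Indeed, $x(t)-t\lambda$ is an orbit of the topical map $f-\lambda$, and by monotonicity it stays between $u-\tp(u-x(0))$ and $u+\tp(x(0)-u)$. The corollary covers undiscounted value iteration for every Markov decision process and every zero-sum stochastic game with $n$ states that has a bias vector~$u$. The constant does not depend on the action spaces, the rewards or the transition probabilities.

\begin{remark}
The terms in~\eqref{e:length} are nonincreasing, so they are $o(1/t)$. Nothing more can be said about their decay. If $r_0\ge r_1\ge\dots>0$ is any summable sequence, then $x(t)=\sum_{j\ge t}r_j$ is an orbit of a nonexpansive map in dimension one, and the $t$th term of~\eqref{e:length} is $r_t$. By~\eqref{e:lower}, we must have $C_n\ge\sigma_n$.
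\end{remark}

\begin{remark}
A normed space whose unit ball is a polytope with $2m$ facets embeds isometrically in $(\R^m,\|\cdot\|)$. Hence Theorems~\ref{t:rate} and~\ref{t:length} hold for all polyhedral norms, with $m$ in place of $n$. They fail in the Euclidean plane, as irrational rotations show.
\end{remark}

\begin{remark}
Our proofs do not give useful values for $c_n$ and $C_n$. We do not know whether $\tau(n,D)\le n^{O(1)}2^nD$ holds for all $D$, nor whether the factor $n$ in~\eqref{e:slope} is needed.
\end{remark}

\section{Comparison to Previous Transience Bounds}\label{s:comp}

For an irreducible max-plus matrix $A$ and a finite initial vector $v$, the results of~\cite{MNS} bound the transient by
\[
\max\left((n-1)^2+1,\ \frac{\spn(v)+(n-1)\spn(A)}{\lambda(A)-\lambda(B)}\right).
\]
Here $\spn(A)$ is the span of the finite entries, $\lambda$ is the maximum cycle mean, and $B$ is the subordinate matrix of a weak CSR expansion. For integer data this is polynomial in $n$ and linear in the weights. Our results do not improve it. They show that the second property extends to all min-max systems, and that the first does not. Bound~\eqref{e:slope} again has a weight-independent part and a part linear in the weights.

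For mean-payoff games, Zwick and Paterson~\cite{ZP} showed that $O(n^3W)$ steps of value iteration determine the vector $\chi$. This is a different question from~\eqref{e:period}. Translate the example proving~\eqref{e:lower} so that it starts at the origin. Its constants are then bounded by $W=D+1$, and its periodic regime starts only at time $\sigma_n(W-1)$. Corollary~\ref{c:minmax} shows that the order $2^{O(n)}W$ is never exceeded from the origin.

For Markov decision processes, Schweitzer and Federgruen~\cite{SF} proved that undiscounted value iteration converges geometrically when it converges, at a rate that depends on the process. Lee and Ryu~\cite{LR} gave non-asymptotic rates for relaxed and anchored versions of value iteration, in which averaging removes the periodic oscillations. Corollary~\ref{c:games} concerns the unmodified iteration, and it does not require $f$ to be convex or piecewise affine.

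For nonexpansive maps, the literature following~\cite{Wel,Nus,Sin} bounds the size of limit sets; see~\cite{LN} for an account. The map is an isometry on a limit set, and the proofs exploit \emph{additive chains}, which are sequences along which the triangle inequality is an equality. We borrow from these proofs in Sections~\ref{s:chain} and~\ref{s:rep}, where precise credit is given. A transient orbit is not isometric, however, and it may contain arbitrarily long additive chains. The main new ingredient is Proposition~\ref{p:diss}, which bounds the time for which such chains can persist.

The convergence theorem itself follows from~\eqref{e:length}. With $L=\lcm(1,\dots,\pi_n)$, that inequality gives $\sum_t\|x(t+L)-x(t)\|\le LC_nD$.

\section{Proof Strategy}\label{s:strategy}

Most of the argument uses only the following property of an orbit.

\begin{definition}
For a sequence $(x(t))_{t\ge0}$ in $\R^N$ and integers $s,m\ge0$, put
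\[
\varphi_s(m)=\tp\big(x(s+m)-x(s)\big).
\]
The sequence is \emph{decelerating} if $\varphi_{s+1}(m)\le\varphi_s(m)$ for all $s$ and $m$. An index $i$ is \emph{critical} for a pair of times $s\le t$ if $x_i(t)-x_i(s)=\varphi_s(t-s)$.
\end{definition}

If $x$ is an orbit of a topical map, then $x$ and $-x$ are decelerating by~\eqref{e:top}, with $N=n$. If $x$ is an orbit of a nonexpansive map, then the \emph{doubled} sequence $(x(t),-x(t))$ is decelerating. It has $N=2n$, the same diameter, and $\varphi_s(m)=\|x(s+m)-x(s)\|$.

Until Proposition~\ref{p:red}, and in Sections~\ref{s:chain}--\ref{s:diss}, $x$ is a decelerating sequence in $\R^N$ of diameter at most $D<\infty$, and $N\ge2$. We have $|\varphi_s(m)|\le D$ and
\begin{equation}\label{e:subadd}
\varphi_s(m+m')\le\varphi_s(m)+\varphi_{s+m}(m')\le\varphi_s(m)+\varphi_s(m').
\end{equation}

\begin{definition}
Fix an integer $K\ge1$.
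\begin{enumerate}
\item A \emph{chain} $\mu$ is a finite multiset of integers in $[1,K]$, called its \emph{steps}. We write $|\mu|$ for the number of steps and $l(\mu)$ for their sum. Its \emph{defect} at time $s$ is
\[
\df_s(\mu)=\sum_{k\in\mu}\varphi_s(k)-\varphi_s\big(l(\mu)\big).
\]
\item For $\varepsilon\ge0$, the window $[s,s+NK]$ is \emph{$\varepsilon$-quiet} if
\[
\varphi_s(m)-\varphi_{s+NK}(m)\le\varepsilon\qquad\text{for }1\le m\le N^2K .
\]
\end{enumerate}
\end{definition}

By~\eqref{e:subadd}, defects are nonnegative and $\df_s(\mu+\nu)\ge\df_s(\mu)+\df_s(\nu)$. In particular, removing steps from a chain does not increase its defect.

Since each $\varphi_s(m)$ is monotone in $s$ and bounded, only a limited number of consecutive windows can fail to be quiet. The task is to limit the number of quiet ones. We first find, in each quiet window, a chain with $N$ steps and a small defect.

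\begin{proposition}[Chain construction]\label{p:chain}
Let $[s,s+NK]$ be $\varepsilon$-quiet. Suppose that either
\begin{itemize}
\item[(i)] $K=N^N$, or
\item[(ii)] $K=2^N$ and $\varepsilon=0$.
\end{itemize}
Then there is a chain $\mu$ with $|\mu|=N$ and $\df_s(\mu)\le N\varepsilon$.
\end{proposition}

Next we make all the steps equal. This means that the sequence, sampled every $k$ steps, drifts at nearly full speed.

\begin{proposition}[Step repetition]\label{p:rep}
Let $[s,s+NK]$ be $\varepsilon$-quiet, and let $\mu_0$ be a chain with $|\mu_0|=N$ and $\df_s(\mu_0)\le N\varepsilon$. Then some step $k$ of $\mu_0$ satisfies
\[
\varphi_{s+Nk}(Nk)\ge N\varphi_s(k)-(N^4+1)\varepsilon .
\]
\end{proposition}

To charge for this drift, we define for $k\ge1$ and $\theta\ge0$ the \emph{potential}
\begin{equation}\label{e:Psi}
\Psi_{k,\theta}(s)=\sup_{m\ge0}\big(\varphi_s(mk)-m\theta\big).
\end{equation}
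It lies in $[0,D]$, it is nonincreasing in $s$ and in $\theta$, and it tends to $\Psi_{k,0}(s)$ as $\theta\downarrow0$. For a linear system with matrix $A$, it equals $\tp(Gx(s)-x(s))$, where $G$ is the Kleene star of $(-\theta)\otimes A^k$ and the products are max-plus.

\begin{proposition}[Dissipation]\label{p:diss}
Let $s\ge0$ and $k\ge1$.
\begin{itemize}
\item[(i)] If $x$ takes values in $\Z^N$ and $\Psi_{k,0}(s+Nk)>(N-1)\max(\varphi_s(k),0)$, then
\[
\Psi_{k,0}(s)-\Psi_{k,0}(s+Nk)\ge1 .
\]
\item[(ii)] If $\varphi_s(k)\ge v>0$ and $\varphi_{s+Nk}(Nk)\ge N\varphi_s(k)-v/2$, then
\[
\frac2v\int_0^{v/2}\big(\Psi_{k,\theta}(s)-\Psi_{k,\theta}(s+Nk)\big)\,d\theta\ge\frac{v}{8N^3}.
\]
\end{itemize}
\end{proposition}

These three propositions give Theorem~\ref{t:rate} and bound~\eqref{e:explicit}. For the sharper results we must shorten the approximate period supplied by Theorem~\ref{t:rate}. Given an orbit of a nonexpansive map in $\R^n$, put $P=\sigma_n$ if the map is topical and $P=\pi_n$ otherwise, and let
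\[
\rho(t)=\min_{1\le p\le P}\|x(t+p)-x(t)\| .
\]
This quantity is nonincreasing in $t$. Note that $\sigma_n\le2^n\le\pi_n$, because any cyclic ordering of $\{0,1\}^n$ satisfies~\eqref{e:piece} for the norm.

\begin{proposition}[Period reduction]\label{p:red}
For all $n,k\ge1$ there is a constant $h(n,k)$ such that every orbit of a nonexpansive map in $\R^n$ satisfies
\[
\rho(t)\le h(n,k)\,\|x(t+k)-x(t)\|\qquad(t\ge0).
\]
\end{proposition}

Bound~\eqref{e:slope} then follows from Proposition~\ref{p:diss}(i), applied with a single step $k\le\sigma_n$. Theorem~\ref{t:length} follows by applying Theorem~\ref{t:rate} separately on each range of speeds and joining the ranges by means of Theorem~\ref{t:ST}.

\section{Chain Construction}\label{s:chain}

We prove Proposition~\ref{p:chain}. Part~(i) is the Erd\H{o}s--Szekeres argument, in the spirit of the period bound of Blokhuis and Wilbrink~\cite{BW}. Part~(ii) adapts the coding by extreme pairs of Lemmens and Scheutzow~\cite{LS} to a finite window.

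\begin{proof}[Proof of Proposition~\ref{p:chain}(i)]
For $s\le r\le s+K$, let $d_i(r)$ be the largest $d$ for which there are times $s\le s_0<\dots<s_d=r$ such that $i$ is critical for every pair $(s_{a-1},s_a)$. If $r<r'$ and $i$ is critical for $(r,r')$, then $d_i(r')>d_i(r)$. So the $N^N+1$ vectors $(d_i(r))_i$ are distinct, and they cannot all lie in $\{0,\dots,N-1\}^N$.

We thus obtain times $s\le s_0<\dots<s_N\le s+K$ and one index $i$ that is critical for all consecutive pairs. Let $\mu$ have the steps $k_a=s_a-s_{a-1}$. Since the window is $\varepsilon$-quiet,
\[
\sum_{a=1}^N\varphi_s(k_a)-N\varepsilon\le\sum_{a=1}^N\varphi_{s_{a-1}}(k_a)=x_i(s_N)-x_i(s_0)\le\varphi_s\big(l(\mu)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:chain}(ii)]
Write $\varphi=\varphi_s$. We have $\varphi_r(m)=\varphi(m)$ for $s\le r\le s+K$ and $m\le N^2K$. Call a chain \emph{additive} if its defect at time $s$ is zero. Chains with one step are additive.

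Suppose that no additive chain has $N$ steps. Then all additive chains have fewer than $N$ steps, and each is contained in a maximal one. For $s\le r\le s+K$, let $I(r)$ be the set of indices that are critical for $(r,r+l(\mu))$ for some maximal additive chain $\mu$. There are $2^N+1$ times, so $I(r)=I(r')$ for some $r<r'$.

Let $\mu$ be a maximal additive chain containing the step $g=r'-r$, and let $e=l(\mu)$. By additivity and~\eqref{e:subadd}, $\varphi(e)\ge\varphi(g)+\varphi(e-g)$. If $i$ is critical for $(r,r+e)$, then
\[
x_i(r')-x_i(r)=\varphi(e)-\big(x_i(r+e)-x_i(r')\big)\ge\varphi(e)-\varphi(e-g)\ge\varphi(g).
\]
Now $i\in I(r)=I(r')$, so $i$ is critical for $(r',r'+e')$, where $e'=l(\mu')$ for a maximal additive chain $\mu'$. Therefore
\[
\varphi(g+e')\ge x_i(r'+e')-x_i(r)\ge\varphi(e')+\varphi(g).
\]
This shows that $\mu'+\{g\}$ is additive, contrary to the maximality of $\mu'$.
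\end{proof}

\section{Step Repetition}\label{s:rep}

The idea that a long additive chain in an isometric orbit can be prolonged goes back to the early bounds on limit sets; see~\cite{Mis} and~\cite[Chapter~4]{LN}. The following lemma is a form of it that tolerates errors.

\begin{lemma}\label{l:exchange}
Let $[s,s+NK]$ be $\varepsilon$-quiet and let $\mu$ be a chain with $N\le|\mu|\le N^2$. There is a chain $\beta\subseteq\mu$ with $1\le|\beta|\le N$ and
\[
\df_s(\mu+\beta)+\df_s(\mu-\beta)\le2\df_s(\mu)+2\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $e=l(\mu)\le N^2K$. Choose a submultiset $\{k_1,\dots,k_N\}$ of $\mu$ and put $s_a=s+k_1+\dots+k_a$ for $0\le a\le N$. Two of the $N+1$ pairs $(s_a,s_a+e)$ have a common critical index $i$, say those numbered $a<b$. Let $\beta=\{k_{a+1},\dots,k_b\}$ and $g=l(\beta)=s_b-s_a\le e$. Exchanging the endpoints of the two pairs gives
\begin{align*}
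2\varphi_s(e)-2\varepsilon&\le\varphi_{s_a}(e)+\varphi_{s_b}(e)\\
&=\big(x_i(s_b+e)-x_i(s_a)\big)+\big(x_i(s_a+e)-x_i(s_b)\big)\\
&\le\varphi_s(e+g)+\varphi_s(e-g).
\end{align*}
This is the claim, since the sums over steps on its two sides are equal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rep}]
Let $\eta>\varepsilon$. Consider the finitely many chains that have at most $N^2$ steps, each equal to some step of $\mu_0$. Among them, let $\mu$ minimize
\[
F(\mu)=\df_s(\mu)-\eta|\mu|^2 .
\]
Every chain $\nu$ with $|\nu|<N$ satisfies
\[
F(\nu)\ge-\eta(N-1)^2>N\varepsilon-\eta N^2\ge F(\mu_0),
\]
so $|\mu|\ge N$. Suppose that $|\mu|\le N(N-1)$, and take $\beta$ from Lemma~\ref{l:exchange}. Both $\mu+\beta$ and $\mu-\beta$ are among the chains considered, and
\[
F(\mu+\beta)+F(\mu-\beta)\le2F(\mu)+2\varepsilon-2\eta|\beta|^2<2F(\mu).
\]
This contradicts minimality.

Hence $|\mu|>N(N-1)$. The steps of $\mu$ take at most $N$ values, so some value $k$ occurs at least $N$ times. From $F(\mu)\le F(\emptyset)=0$ we get
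\[
N\varphi_s(k)-\varphi_s(Nk)\le\df_s(\mu)\le N^4\eta .
\]
There are finitely many choices of $k$, so letting $\eta\downarrow\varepsilon$ gives one for which the left-hand side is at most $N^4\varepsilon$. Finally, $\varphi_{s+Nk}(Nk)\ge\varphi_s(Nk)-\varepsilon$ because the window is $\varepsilon$-quiet.
\end{proof}

\section{Dissipation}\label{s:diss}

Suppose that the supremum in~\eqref{e:Psi} is attained only far ahead and that the potential stays constant. The next lemma shows that some coordinate must then move at exactly the rate $\theta$. Since $\theta$ is a free parameter and there are only $N$ coordinates, this cannot happen for most values of $\theta$.

\begin{lemma}\label{l:drift}
Let $\theta>0$, write $\Psi=\Psi_{k,\theta}$, and suppose that
\begin{equation}\label{e:far}
\Psi(s+Nk)>(N-1)\max\big(\varphi_s(k)-\theta,0\big).
\end{equation}
Then there are an index $i$ and integers $0\le a<b\le N$ such that
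\begin{equation}\label{e:drift}
0\le x_i(s+bk)-x_i(s+ak)-(b-a)\theta\le\Psi(s)-\Psi(s+Nk).
\end{equation}
\end{lemma}

\begin{proof}
For each time $r$, put
\[
R_i(r)=\max_{m\ge0}\big(x_i(r+mk)-x_i(r)-m\theta\big).
\]
The maximum exists because $x$ is bounded and $\theta>0$, and we have $\Psi(r)=\max_iR_i(r)$. Among the $N+1$ times $s,s+k,\dots,s+Nk$, there are two, $r=s+ak$ and $r'=s+bk$ with $a<b$, at which the last maximum is attained by the same index $i$.

For $m\le N-1$, \eqref{e:subadd} and~\eqref{e:far} give
\[
x_i(r+mk)-x_i(r)-m\theta\le m\big(\varphi_s(k)-\theta\big)<\Psi(s+Nk)\le\Psi(r)=R_i(r).
\]
So $R_i(r)$ is attained at some $m\ge N\ge b-a$. We may thus restrict its maximum to $m\ge b-a$, which yields
\[
R_i(r)=x_i(r')-x_i(r)-(b-a)\theta+R_i(r').
\]
The middle expression in~\eqref{e:drift} therefore equals $\Psi(r)-\Psi(r')$. Both inequalities follow because $\Psi$ is nonincreasing.
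\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:diss}]
(i) Condition~\eqref{e:far} holds for all small $\theta>0$. By the first inequality in~\eqref{e:drift}, the integer $x_i(s+bk)-x_i(s+ak)$ is positive, so it is at least $1$. The second inequality gives $\Psi_{k,\theta}(s)-\Psi_{k,\theta}(s+Nk)\ge1-N\theta$. Let $\theta\downarrow0$.

(ii) For $0<\theta<v/2$ we have
\[
\Psi_{k,\theta}(s+Nk)\ge N\varphi_s(k)-\frac v2-N\theta>(N-1)\big(\varphi_s(k)-\theta\big)>0,
\]
so~\eqref{e:far} holds. The set
\[
Y=\left\{\frac{x_i(s+bk)-x_i(s+ak)}{b-a}\ :\ 1\le i\le N,\ 0\le a<b\le N\right\}
\]
has at most $N^3$ elements and does not depend on $\theta$. By~\eqref{e:drift},
\[
\Psi_{k,\theta}(s)-\Psi_{k,\theta}(s+Nk)\ge\dist(\theta,Y).
\]
The points within distance $y$ of $Y$ have measure at most $2N^3y$. Hence
\[
\int_0^{v/2}\dist(\theta,Y)\,d\theta\ge\int_0^{v/(4N^3)}\Big(\frac v2-2N^3y\Big)\,dy=\frac{v^2}{16N^3}.\qedhere
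\]
\end{proof}

\section{Period Reduction}\label{s:red}

\begin{proof}[Proof of Proposition~\ref{p:red}]
Let $\delta=\tp$ if the map is topical, and $\delta=\|\cdot\|$ otherwise. Let $\Sigma\subseteq(\R^n)^{k+1}$ be the set of tuples satisfying~\eqref{e:piece}. The function $\delta$ is the maximum of a finite set of linear forms. An inequality $\delta(u)\le\delta(u')$ thus says that one of these forms takes a value at $u'$ that is at least the value of each form at $u$. It follows that $\Sigma$ is a finite union of polyhedral cones. Apply Theorem~\ref{t:hoffman} to each of them with $Hz=z(k)-z(0)$, and let $h$ be the largest constant obtained for either choice of $\delta$. It depends only on $n$ and $k$.

The tuple $(x(t),\dots,x(t+k))$ lies in $\Sigma$. So there is $z\in\Sigma$ with $z(k)=z(0)$ and
\[
\|x(t+a)-z(a)\|\le h\,\|x(t+k)-x(t)\|\qquad(0\le a\le k).
\]
By Lemma~\ref{l:ext}, $z(0)$ is a periodic point of a nonexpansive map of $\R^n$, which is topical if $\delta=\tp$. Its minimal period $p$ divides $k$, and $p\le P$ by Theorem~\ref{t:LS} and the definition of $\pi_n$. Since $z(p)=z(0)$, we get $\|x(t+p)-x(t)\|\le2h\|x(t+k)-x(t)\|$.
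\end{proof}

\section{Proof of Theorem~\ref{t:rate}}\label{s:rate}

We work with the doubled sequence, so that $N=2n$ and $0\le\varphi_s(m)\le D$. Let $K=N^N$ and $v=\min_{1\le k\le K}\varphi_t(k)$. We may assume that $v>0$. Put $\varepsilon=v/(4N^4)$ and $J=\lfloor t/(NK)\rfloor$, and consider the $J$ windows $[s,s+NK]$ with $s=0,NK,\dots,(J-1)NK$.

The sum $\sum_{m=1}^{N^2K}\varphi_s(m)$ is nonincreasing in $s$ and lies in $[0,N^2KD]$. It drops by more than $\varepsilon$ across each window that is not $\varepsilon$-quiet. So there are at most $4N^6KD/v$ such windows.

In an $\varepsilon$-quiet window, Propositions~\ref{p:chain}(i) and~\ref{p:rep} give $k\le K$ with $\varphi_{s+Nk}(Nk)\ge N\varphi_s(k)-v/2$. Also $\varphi_s(k)\ge\varphi_t(k)\ge v$. By Proposition~\ref{p:diss}(ii), the nonincreasing quantity
\[
\sum_{k=1}^K\frac2v\int_0^{v/2}\Psi_{k,\theta}(s)\,d\theta\ \in[0,KD]
\]
drops by at least $v/(8N^3)$ across the window. So there are at most $8N^3KD/v\le N^6KD/v$ quiet windows.

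Thus $J\le5N^6KD/v$. Since $v\le D$, we conclude that
\[
t<(J+1)NK\le6N^7K^2\,\frac Dv=6(2n)^{4n+7}\,\frac Dv ,
\]
which proves the theorem.\qed

\section{Proof of Theorem~\ref{t:int} and Corollary~\ref{c:minmax}}\label{s:int}

\subsection{The lower bound}

We modify the standard example of a topical map with period $\sigma_n$ (see~\cite{Gun03,LS}) so that the amplitude decreases by one in each period.

Write $\sigma=\sigma_n$. List the subsets of $\{1,\dots,n\}$ of size $\lfloor n/2\rfloor$ as $A_0,\dots,A_{\sigma-1}$, and put $A_\sigma=A_0$. Let $w_r=0$ for $r<\sigma-1$ and $w_{\sigma-1}=-1$. Define
\[
f_i(x)=\max\Big(\min_{1\le j\le n}x_j,\ \max_{\substack{0\le r<\sigma\\ i\in A_{r+1}}}\ \min_{j\in A_r}(x_j+w_r)\Big).
\]
Let $x=a\mathbf 1_{A_r}$ with $a\ge1$, where $\mathbf 1_A$ denotes the indicator vector of $A$. Then $\min_jx_j=0$, and $\min_{j\in A_{r'}}x_j$ is $a$ for $r'=r$ and $0$ for the other $r'<\sigma$. Hence
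\[
f(a\mathbf 1_{A_r})=(a+w_r)\mathbf 1_{A_{r+1}},\qquad f(0)=0 .
\]
The orbit of $D\mathbf 1_{A_0}$ has diameter $D$ and first reaches the fixed point $0$ at time $\sigma D$. This proves~\eqref{e:lower}.

\subsection{The explicit upper bound}

\begin{lemma}\label{l:int}
Let $x$ be a decelerating sequence in $\Z^N$ of diameter at most $D$, where $N\ge2$ and $D\ge1$ are integers. Put $K=2^N$ and
\[
t_1=NK\big((2N^2+1)KD+1\big).
\]
Then $\varphi_{t_1}(k)\le0$ for some $k$ with $1\le k\le K$.
\end{lemma}

\begin{proof}
Otherwise $\varphi_s(k)\ge1$ for all $s\le t_1$ and $1\le k\le K$. Cut $[0,t_1]$ into $(2N^2+1)KD+1$ windows of length $NK$. The integer $\sum_{m=1}^{N^2K}\varphi_s(m)$ lies in $[-N^2KD,N^2KD]$, so at most $2N^2KD$ windows are not $0$-quiet.

In a $0$-quiet window, Propositions~\ref{p:chain}(ii) and~\ref{p:rep} give $k\le K$ with
\[
\Psi_{k,0}(s+Nk)\ge\varphi_{s+Nk}(Nk)\ge N\varphi_s(k)>(N-1)\varphi_s(k).
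\]
By Proposition~\ref{p:diss}(i), the sum $\sum_{k=1}^K\Psi_{k,0}(s)\in[0,KD]$ drops by at least $1$ across the window. So at most $KD$ windows are $0$-quiet. The two counts together are less than the number of windows, a contradiction.
\end{proof}

For $N\ge2$ and $D\ge1$ we have
\begin{equation}\label{e:count}
t_1+NKD=(2N^3+N)4^ND+N2^N(D+1)\le3N^34^ND .
\end{equation}

Apply the lemma to an integer orbit of a topical map, with $N=n$. It gives $x(t_1+k)\le x(t_1)$. By monotonicity, the vectors $x(t_1+jk)$ are nonincreasing in $j$. The sum of their coordinates can decrease at most $nD$ times, so $x(t_1+(j+1)k)=x(t_1+jk)$ for some $j\le nD$. With~\eqref{e:count}, this proves~\eqref{e:explicit}.

For a nonexpansive map, apply the lemma to the doubled sequence. It gives $x(t_1+k)=x(t_1)$, and $t_1\le24n^316^nD$ by~\eqref{e:count}.

\subsection{The upper bound for large weights}

Apply Theorem~\ref{t:rate} at time $t=D$, and then Proposition~\ref{p:red}. We obtain $p\le P$ with
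\[
\|x(D+p)-x(D)\|\le b,
\]
where $b\ge1$ is an integer that depends only on $n$.

Consider one of the decelerating sequences attached to the orbit. It is $x$ or $-x$ with $N=n$ in the topical case, and the doubled sequence with $N=2n$ otherwise. It satisfies $\varphi_s(p)\le b$ for all $s\ge D$. Put $s_j=D+jNp$. We claim that
\begin{equation}\label{e:trapped}
\Psi_{p,0}(s_D)\le(N-1)b .
\end{equation}
If not, then $\Psi_{p,0}(s_{j+1})>(N-1)b$ for all $0\le j<D$. Proposition~\ref{p:diss}(i) then applies at each of $s_0,\dots,s_{D-1}$, and gives $\Psi_{p,0}(s_D)\le\Psi_{p,0}(s_0)-D\le0$. This is a contradiction.

Using~\eqref{e:trapped} for both $x$ and $-x$, or for the doubled sequence, we get
\[
\|x(s_D+mp)-x(s_D)\|\le(N-1)b\qquad\text{for all }m\ge0 .
\]
These integer vectors take at most $(2Nb)^n$ values, so two of those with $m\le(2Nb)^n$ coincide. The transient is therefore at most
\[
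s_D+p(2Nb)^n\le(NP+1)D+P(2Nb)^n .
\]
This proves~\eqref{e:slope} and its counterpart for nonexpansive maps, and completes the proof of Theorem~\ref{t:int}.\qed

\subsection{Min-max systems}

\begin{proof}[Proof of Corollary~\ref{c:minmax}]
Take $\chi$ from Lemma~\ref{l:chi}, and put $M=2nW+\|x(0)\|$ and $t_0=4n^2M$. Let $x_j+c$ be a term of $f_i$. Then
\[
\big|x_j(t)+c-x_i(t+1)-t(\chi_j-\chi_i)\big|\le2M+2W\le3M .
\]
Distinct entries of $\chi$ differ by at least $1/n^2$. So for $t\ge t_0$, the value $x_j(t)+c$ is greater than $x_i(t+1)$ if $\chi_j>\chi_i$, and smaller if $\chi_j<\chi_i$.

Write $f_i$ as a minimum of clauses. Delete every clause that contains a term with $\chi_j>\chi_i$. For $t\ge t_0$, such a clause does not attain the minimum at $x(t)$. In the remaining clauses, delete every term with $\chi_j<\chi_i$. Such a term does not attain the maximum, since each clause has value at least $x_i(t+1)$. We obtain a min-max function $\hat f$ with $x(t+1)=\hat f(x(t))$ for $t\ge t_0$, in which $\hat f_i$ involves only variables with $\chi_j=\chi_i$.

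Consider the class of all indices with a given value $\chi_i=a/b$, where $a,b$ are integers and $1\le b\le n$. On this class, the sequence $bx(t)-at$ for $t\ge t_0$ is an integer orbit of the topical map $y\mapsto b\hat f(y/b)-a$. Its diameter is at most $2nM$. By~\eqref{e:explicit}, or trivially if the class has one element, it is periodic from time $t_0+6n^44^nM\le7n^44^nM$ on. Taking for $p$ a common multiple of the periods of the classes gives~\eqref{e:period}.
\end{proof}

\section{Proof of Theorem~\ref{t:length}}\label{s:length}

Let $L=\lcm(1,\dots,P)$, $z(j)=x(jL)$ and $r_j=\|z(j+1)-z(j)\|$. Then $z$ is an orbit of the nonexpansive map $f^L$, and $r_j$ is nonincreasing. Every $p\le P$ divides $L$, so the triangle inequality and nonexpansiveness give $r_j\le L\rho(jL)$. Together with Proposition~\ref{p:red}, this yields
\begin{equation}\label{e:compare}
r_j\le L\rho(jL)\le L\,h(n,kL)\,\|z(j+k)-z(j)\|\qquad(k\ge1).
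\end{equation}
In particular, $\sum_t\rho(t)\le L\sum_j\rho(jL)\le L\,h(n,L)\sum_jr_j$. It thus suffices to bound $\sum_jr_j$ by a constant multiple of $D$. All constants below depend only on $n$.

We first localize Theorem~\ref{t:rate}.

\begin{lemma}\label{l:local}
There is a constant $B$ such that, for all integers $0\le a<b$,
\[
(b-a)\,r_{b-1}\le B\diam\{z(a),\dots,z(b)\}.
\]
\end{lemma}

\begin{proof}
Let $\Delta$ be this diameter and $K=(2n)^{2n}$. If $b-a\le2K$, then the claim holds with $B=2K$, since $r_{b-1}\le\Delta$. So assume that $b-a>2K$.

Apply Lemma~\ref{l:ext} to $z(a),\dots,z(b)$, and compose the resulting map with the coordinatewise projection onto the smallest box containing these points. We get a nonexpansive map with an orbit of diameter $\Delta$ that begins with $z(a),\dots,z(b)$. Let $j=b-K$, so that $j-a\ge(b-a)/2$. Theorem~\ref{t:rate} gives $k\le K$ with
\[
\|z(j+k)-z(j)\|\le12(2n)^{4n+7}\frac{\Delta}{b-a}.
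\]
The claim follows from $r_{b-1}\le r_j$ and~\eqref{e:compare}.
\end{proof}

Fix $J\ge1$ with $r_{J-1}>0$; if there is none, there is nothing to prove. Put $\ell(j)=r_0+\dots+r_{j-1}$ and $\Lambda=\ell(J)$. We bound $\Lambda$ independently of $J$.

For $q\in\Z$, the set of $j<J$ with $2^{-q-1}<r_j\le2^{-q}$ is either empty or an interval $[a_q,b_q-1]$. We consider only those $q$ for which it is nonempty. For $q<q'$ we have $b_q\le a_{q'}$. Let $\Delta_q=\diam\{z(a_q),\dots,z(b_q)\}$. By Lemma~\ref{l:local},
\begin{equation}\label{e:blocks}
\Lambda\le\sum_q2(b_q-a_q)\,r_{b_q-1}\le2B\sum_q\Delta_q .
\end{equation}

Let $S$ be the constant of Theorem~\ref{t:ST} for $E=\R^n\times\R$ with the norm $\|(y,c)\|_E=\|y\|+|c|$. Choose an integer $Q\ge1$ so large that $\varepsilon=2^{1-Q}$ satisfies $8BSQ\varepsilon\le1$.

Let $q_1<\dots<q_m$ be the values of $q$ in one residue class modulo $Q$. Put $t_1=a_{q_1}$, and choose successively $t_u\in[a_{q_u},b_{q_u}]$ such that
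\begin{equation}\label{e:spread}
\|z(t_u)-z(t_{u-1})\|\ge\Delta_{q_u}/2\qquad(2\le u\le m).
\end{equation}
One of the two points that realize $\Delta_{q_u}$ will do. Note that $t_1\le\dots\le t_m\le J$.

We claim that the points $y_u=\big(z(t_u),\varepsilon\ell(t_u)\big)$ are self-contracted in $E$. Let $u<v<w$ and $d=t_v-t_u$. Every $j<t_v$ has $r_j>2^{-q_v-1}$, whereas $r_{t_w}\le2^{-q_w}\le\varepsilon2^{-q_v-1}$. Hence $d\,r_{t_w}\le\varepsilon\big(\ell(t_v)-\ell(t_u)\big)$. By nonexpansiveness,
\begin{align*}
\|z(t_w)-z(t_v)\|&\le\|z(t_w+d)-z(t_u+d)\|+d\,r_{t_w}\\
&\le\|z(t_w)-z(t_u)\|+\varepsilon\big(\ell(t_v)-\ell(t_u)\big).
\end{align*}
Adding $\varepsilon\big(\ell(t_w)-\ell(t_v)\big)$ to both sides gives $\|y_w-y_v\|_E\le\|y_w-y_u\|_E$, as claimed.

Theorem~\ref{t:ST} and~\eqref{e:spread} now yield
\[
\sum_{u=1}^m\Delta_{q_u}\le D+2S(D+\varepsilon\Lambda).
\]
Summing over the $Q$ residue classes and using~\eqref{e:blocks}, we obtain
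\[
\Lambda\le2BQ(1+2S)D+4BSQ\varepsilon\Lambda\le2BQ(1+2S)D+\Lambda/2 .
\]
Therefore $\Lambda\le4BQ(1+2S)D$, and Theorem~\ref{t:length} is proved.\qed

\end{document}
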